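\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Constant-factor Approximation for Vertex Deletion\\ toward Circular-arc Graphs and Permutation Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time constant-factor approximation algorithm for the weighted circular-arc vertex deletion problem. Such algorithms were known only for subclasses, such as interval graphs and proper circular-arc graphs. The same approach gives a constant-factor approximation and a $2^{O(k)}\cdot n^{O(1)}$-time algorithm for permutation vertex deletion.
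\end{abstract}

\section{Introduction}

The intersection graphs of finite families of arcs on a circle are the \emph{circular-arc graphs}. They include the interval graphs, where the arcs leave a point uncovered, and the proper circular-arc graphs, where no arc properly contains another. For a graph class $\mathcal G$, the weighted $\mathcal G$ vertex deletion problem asks for a vertex set of minimum weight whose removal leaves a graph in $\mathcal G$. For no nontrivial hereditary class does it have a polynomial-time approximation scheme, unless P${}={}$NP~\cite{ly}. The basic question is therefore which classes admit a constant ratio; see, e.g.,~\cite{akl}.

The answer is known for several subclasses of circular-arc graphs. With unit weights, there is a $6$-approximation for proper interval graphs~\cite{hv} and an $8$-approximation for interval graphs~\cite{cao}. Cao, Wang, and Yuan~\cite{cwy} obtained ratio $6$ for proper Helly circular-arc graphs and ratio $9$ for proper circular-arc graphs, and called for further study of modification problems toward circular-arc graphs. Each of these algorithms works through an explicit list of minimal forbidden induced subgraphs. For circular-arc graphs, finding such a list is a problem dating from the 1960s~\cite{ck,fhs}. We obtain a constant ratio for the whole class without one.

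\begin{theorem}\label{thm:main}
The weighted circular-arc vertex deletion problem has a deterministic polynomial-time constant-factor approximation algorithm.
\end{theorem}

The proof passes through \emph{permutation graphs}, the comparability graphs of two-dimensional posets. Bo\.zyk et al.~\cite{bozyk} gave a $9$-approximation and a $9^k\cdot n^{O(1)}$-time algorithm for deleting $k$ vertices to obtain a bipartite permutation graph. They left open whether the problem for all permutation graphs is fixed-parameter tractable, and this is still listed as open in~\cite{am}.

\begin{theorem}\label{thm:perm}
The weighted permutation vertex deletion problem has a deterministic polynomial-time constant-factor approximation algorithm. The unweighted problem can be solved in time $2^{O(k)}\cdot n^{O(1)}$.
\end{theorem}

Applied to comparability graphs, Theorem~\ref{thm:perm} gives the same results for deleting elements from a poset to reduce its dimension to two.

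Both algorithms repeatedly find a constant number of vertices that meet \emph{some} optimal solution. Small forbidden subgraphs are such sets. By Gallai's theorem~\cite{gallai}, a large minimal non-permutation graph is, up to complementation, a long path with at most three more vertices. We choose one so that the vertices running alongside the path form a strip that is itself a permutation graph, and that all other vertices see uniformly. A solution that avoids a bounded set of vertices must cut this strip, and its cut can be exchanged for a minimum one. This plan is that of Cao and Marx~\cite{cm} and Cao~\cite{cao} for interval graphs. Strips around holes also appear in~\cite{hv,bozyk}.

For circular-arc graphs, we first determine, at a constant loss, which arcs pass through a chosen point. We flip these arcs, as in McConnell's recognition algorithm~\cite{mcconnell}, and encode the resulting problem as the question whether a poset is two-dimensional. Spinrad~\cite{spinrad} used such posets for co-bipartite circular-arc graphs. The encoding does not reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:perm}, because deleting a vertex changes the order among the remaining elements. We use the poset to locate the strip, and then carry out the exchange in the graph itself.

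Our constants are large, and we make no attempt to optimize them. Since choosing the arcs through a point loses a constant factor, we do not obtain an exact parameterized algorithm for circular-arc graphs.

\section{Preliminaries}

Graphs are finite and simple, subgraphs are induced, and weights are nonnegative rationals. A vertex \emph{distinguishes} two others if it is adjacent to exactly one of them. A \emph{module} is a vertex set no two members of which are distinguished by an outside vertex. A graph is \emph{prime} if its only module with two or more vertices is the whole vertex set. Paths on at least four vertices are prime. Points of the plane are ordered coordinatewise.

A \emph{non-edge} is an ordered pair of distinct nonadjacent vertices. Non-edges $(x,y)$ and $(x,y')$ \emph{force} each other if $yy'$ is an edge, and so do $(y,x)$ and $(y',x)$. A \emph{chain} is a sequence of non-edges, each forcing the next, and a \emph{class} is a maximal set of non-edges joined by chains. A chain from $(x,y)$ to $(y,x)$ is \emph{inverting}.

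\begin{theorem}[\cite{dm,gallai}; see {\cite[Chapters 5 and 7]{golumbic}}]\label{thm:forcing}
\leavevmode
\begin{enumerate}[i)]
\item The complement of a graph has a transitive orientation if and only if the graph has no inverting chain. Every such orientation is a union of classes.
\item The vertices occurring in a class form a module. Up to reversal, at most one class involves all the vertices.
\item A graph is a permutation graph if and only if both it and its complement have transitive orientations. A poset embeds in the plane if and only if its comparability graph is a permutation graph.
\end{enumerate}
\end{theorem}

In particular, a prime graph has only one class up to reversal. An \emph{obstruction} is a minimal non-permutation graph. Obstructions are prime, since permutation graphs are closed under substitution. An obstruction or its complement is minimal subject to having an inverting chain. We need only the infinite families in Gallai's list of such graphs.

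\begin{theorem}[\cite{gallai}]\label{thm:list}
Let $H$ be a sufficiently large graph that is minimal subject to having an inverting chain. Then some $D\in\{H,\overline H\}$ consists of an induced path $p_0p_1\cdots p_{m+1}$ and at most three more vertices, in one of the following ways.
\begin{enumerate}[a)]
\item $D=H$. Either $D$ is a cycle, and $s$ is the middle one of its three further vertices; or the further vertices are centers $c,c'$ and a vertex $s$ adjacent exactly to the centers.
\item $D=\overline H$. Either $D$ is an odd cycle with three further vertices; or the further vertices are centers $c,c'$, with $m$ odd if they are adjacent and even otherwise.
\end{enumerate}
Here the centers are adjacent in $D$ to the whole path, except that $c$ misses $p_0$ and $c'$ misses $p_{m+1}$. They may be adjacent, nonadjacent, or one vertex that misses both ends.
\end{theorem}

We call $p_1\cdots p_m$ the \emph{base}. The \emph{base chain} is $(s,p_1),\ldots,(s,p_m)$ in case~(a), and $(p_1,p_2),(p_3,p_2),(p_3,p_4),\ldots$ in case~(b).

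\begin{proposition}\label{prop:shape}
Let $H$ be as in Theorem~\ref{thm:list}.
\begin{enumerate}[i)]
\item If $6\le i\le j\le m-5$, then $H-\{p_i,\ldots,p_j\}$ is prime.
\item The base chain extends to an inverting chain by a \emph{closing chain} that avoids $p_3,\ldots,p_{m-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) This is clear for cycles. Otherwise, two paths remain. A module with two vertices on one of them contains that path, then a center, then the other path, and then everything. A vertex on one of the paths and a vertex off it are distinguished by a second vertex of that path. Any two of $c,c',s$ are distinguished by $p_0$ or $p_1$.

ii) In case~(a), $s$ is joined to each of $p_0,p_{m+1}$ by a path of length at most three that avoids the neighborhood of the other. This gives $(s,p_m),(s,p_{m+1}),\ldots,(p_0,p_{m+1}),\ldots,(p_0,s),(p_1,s)$. For an odd cycle in case~(b), continue around the cycle. Otherwise, start with $(p_1,p_2),(p_1,p_0),(p_1,c)$. If the centers are adjacent, continue with
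\[(p_{m+1},c),(c',c),(c',p_0),(c',p_m),(p_{m+1},p_m),(p_{m-1},p_m),\]
and if not, with $(p_1,c'),(p_m,c'),(p_m,p_{m+1}),(p_m,p_{m-1})$. In both cases we reach the reverse of the last pair of the base chain.
\end{proof}

A vertex set is \emph{necessary} for an instance of a deletion problem if it meets some solution of minimum weight. The following is a form of the local-ratio argument~\cite{be}.

\begin{proposition}\label{prop:necessary}
Fix a hereditary class and a constant $\gamma$. Suppose that in polynomial time we can either verify that a weighted graph is in the class or find a necessary set of at most $\gamma$ vertices. Then the deletion problem has a polynomial-time $\gamma$-approximation, and its unweighted version can be solved in time $\gamma^k\cdot n^{O(1)}$.
\end{proposition}
\begin{proof}
Let $\varepsilon$ be the least weight in a necessary set. Subtract $\varepsilon$ from all weights in the set, delete one of its vertices of weight zero, and repeat. Each round subtracts at most $\gamma\varepsilon$ in total and lowers the optimum by at least $\varepsilon$. The original weight of the deleted vertices is at most the total amount subtracted. For the second statement, branch on the necessary set.
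\end{proof}

Throughout, ``bounded'' and $O(1)$ refer to absolute constants. A graph is \emph{reduced} if it has no obstruction on at most $\kappa$ vertices. The constant $\kappa$ is fixed last, and no constant in the structural arguments depends on it. Thus, in a reduced graph, every bounded subgraph that we consider is a permutation graph, and every obstruction is as large as we need.

\section{Strips}\label{sec:strips}

Let $H$ be an obstruction in a reduced graph $\Gamma$. From now on, $D$ denotes whichever of $\Gamma$ and $\overline\Gamma$ has the base of $H$ as a path. In this section adjacency refers to $D$. A vertex $y$ \emph{shortens} $H$ if $H+y$ contains an obstruction smaller than $H$. This can be tested, and the smaller obstruction found, in polynomial time. We call $H$ \emph{tight} if no vertex shortens it.

\begin{lemma}\label{lem:tight}
Suppose that $y$ does not shorten $H$, and let $p_i$ and $p_j$ be its first and last neighbors on the base. If $j-i\ge20$, then neither $i$ nor $j$ lies in $[25,m-24]$.
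\end{lemma}
\begin{proof}
We may assume $y\notin V(H)$. The base and $y$ induce a permutation graph. Orient its non-edges transitively. As the base is prime, we may assume $p_h<p_{h'}$ whenever $h'\ge h+2$. Then $y$ is adjacent to every $p_h$ with $i+2\le h\le j-2$, since both $y<p_h<p_j$ and $p_i<p_h<y$ are impossible.

By symmetry, suppose for contradiction that $25\le j\le m-24$. Put
\[\sigma_1=\{p_{j-10},p_{j-9}\},\qquad M=\{p_{j-8},\ldots,p_{j+8}\},\qquad \sigma_2=\{p_{j+9},p_{j+10}\},\]
and $H^\circ=H-\sigma_1-M-\sigma_2$. Both $H^\circ$ and $M$ are prime, and we claim that so is $H^\circ+M+y$. A module with two vertices of $H^\circ$ contains $H^\circ$, then $y$, then the neighbors of $y$ in $M$, and then $M$. A module with two vertices of $M$ contains $M$, then $y$, and then $p_{j-12},p_{j-11}\in V(H^\circ)$. Every other pair leads to one of these cases, because each vertex of $H^\circ$ is adjacent to all or none of $M$. Indeed, a vertex of $H^\circ$ is distinguished from $y$ by two vertices of $M$, and from a vertex of $M$ by another vertex of $M$; and $y$ is distinguished from a vertex of $M$ by $p_{j-12}$ and $p_{j-11}$.

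Now work in whichever of $\Gamma,\overline\Gamma$ contains the inverting chain of Proposition~\ref{prop:shape}. Both $H+y-\sigma_1$ and $H+y-\sigma_2$ are permutation graphs. By the claim, their non-edges have transitive orientations that agree on the common part. Every step of the inverting chain lies in one of the two graphs. Hence the chain preserves the combined orientation, a contradiction.
\end{proof}

In particular, a vertex that does not shorten $H$ has at most $60$ neighbors or at most $60$ non-neighbors in $H$.

\begin{definition}
Let $H$ be tight. A vertex is \emph{full} if it is adjacent to all of $p_{26},\ldots,p_{m-25}$. A vertex $y$ is \emph{short} if it has neighbors on the base and the first and last of them, $p_i$ and $p_j$, satisfy $j-i<20$. Its \emph{level} is then $\lambda(y)=i$, and its \emph{depth} is $\min\{i,m-i\}$. We write $Z_d$ for the set of short vertices of depth at least $d$, and put $r=25$.
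\end{definition}

By Lemma~\ref{lem:tight}, a vertex with a neighbor among $p_{25},\ldots,p_{m-24}$ is short or full.

\begin{lemma}\label{lem:uniform}
Let $H$ be tight, and let $z\in Z_{50}$ have level $i$.
\begin{enumerate}[i)]
\item In a subgraph containing $z$ and $p_{i-2}\cdots p_{i+20}$, every transitive orientation of the non-edges that increases along this path has $p_{i-2}<z<p_{i+20}$.
\item The vertex $z$ is adjacent to all full vertices. Its other neighbors are short, and their levels differ from $i$ by less than $r$.
\item Let $Q$ be a path in $Z_{50}$ from a level below $i-r$ to a level above $i+r$. If $Q$, $z$, and the base vertices within $r$ levels of $Q$ induce a permutation graph, then $z$ has a neighbor on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The vertex $z$ is adjacent to $p_i$ and not to the ends of the path, so both $z<p_{i-2}<p_i$ and $p_i<p_{i+20}<z$ are impossible.

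ii) Apply (i) to the bounded subgraph consisting of this path, $z$, and another vertex $y$. If $y$ is full, then either of $y<z$ and $z<y$ would make $y$ nonadjacent to an end of the path. If $y$ has no neighbor on the path, then it precedes or follows the whole path, and hence is nonadjacent to $z$. In the remaining case $y$ is short and $i-21\le\lambda(y)\le i+20$.

iii) By (i), one end of $Q$ precedes $z$ and the other follows it. But two adjacent non-neighbors of $z$ lie on the same side of $z$.
\end{proof}

We often use (ii) as follows. If a vertex set avoids $r$ consecutive levels, a \emph{gap}, on each side of a range of levels in $[50,m-50]$, then its part in that range is a module of the subgraph it induces.

\begin{lemma}\label{lem:good}
There is a constant $d_0$ such that, in any reduced non-permutation graph, we can find in polynomial time a tight obstruction for which $Z_{d_0}$ induces a permutation graph.
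\end{lemma}
\begin{proof}
Repeated shortening gives a tight obstruction $H$. Suppose that $Z_{d_0}$ contains an obstruction. It suffices to find a tight obstruction $H'$ with $Z_{50}(H')\subsetneq Z_{50}(H)$. Levels and adjacency below are those defined by $H$.

Let $B=\{p_{d_0},\ldots,p_{m-d_0}\}$. Take an obstruction in $Z_{d_0}$ and shorten it with vertices of $B$ as long as possible, obtaining $H_0$. We claim that some $p\in B$ is adjacent to all but $60$ vertices of $H_0$. Otherwise, each vertex of $B$ has at most $60$ neighbors in $H_0$. Then $H_0$ has $O(1)$ vertices on each level, and hence bounded degree. By Theorem~\ref{thm:list} it is a cycle, and being large it spreads over more than $10r$ levels. Split it into two paths at a lowest and a highest vertex. Choose $z$ on the first path, more than $3r$ levels from both extremes. A bounded subpath of the second path then contradicts Lemma~\ref{lem:uniform}(iii).

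Let $p'$ be the base vertex $3r$ steps after $p$, and let $Y=N(p)\setminus N(p')$. The set $Y$ consists of the short neighbors of $p$, and contains all but $60$ vertices of $H_0$. Continue shortening until a tight obstruction $H'$ is reached, using $p$ or $p'$ whenever possible. Each time neither of them shortens the current obstruction, it has at most $120$ vertices outside $Y$. Indeed, since the previous such time, or the start, only $p$, $p'$, and one other vertex can have been added. So at most $123$ vertices lie outside $Y$. As the obstruction is large, $p$ has at most $60$ non-neighbors in it and $p'$ has at most $60$ neighbors.

It follows that $H'$ has a gap within $O(1)$ levels on each side of $p$. Since $H'$ is prime, it lies entirely between these gaps. Every vertex of $Z_{50}(H')$ distinguishes two vertices of $H'$, so it is short for $H$ and within $O(1)$ levels of $p$. These bounds do not depend on $d_0$. For large $d_0$, therefore, $Z_{50}(H')\subseteq Z_{50}(H)\setminus\{p_{51}\}$.
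\end{proof}

From now on $H$ is chosen by Lemma~\ref{lem:good}. A statement about \emph{inner} vertices is one that holds on $Z_d$ for a sufficiently large constant $d$. A short vertex is \emph{near} another, or near a level, if the levels differ by $O(1)$. We make finitely many such statements and increase $d$ as we go. Earlier statements therefore apply to all vertices near inner ones.

\section{Permutation vertex deletion}

The following proof shows the exchange argument in its simplest form.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
By Proposition~\ref{prop:necessary}, it suffices to find a necessary set of constant size in a non-permutation graph $\Gamma$. A small obstruction is one, so assume that $\Gamma$ is reduced. Complementing $\Gamma$ if needed, assume that $H$ is as in Theorem~\ref{thm:list}. Paths and adjacency refer to $D$, and chains to $\Gamma$.

Let $Z=Z_d$ be the set of inner vertices, let $b$ be a constant much larger than $d$, and put $C=Z_b$. A \emph{cut} is a subset of $C$ that meets every path in $Z$ from a level below $b$ to a level above $m-b$. Compute a cut $X$ of minimum weight. It is nonempty because of the base. Let
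\[T=V(H)\setminus\{p_i\mid b+r<i<m-b-r\}.\]
We show that $T$ and any one vertex of $X$ form a necessary set. Let $S$ be an optimal solution disjoint from $T$.

First, $S\cap C$ is a cut. Otherwise $C\setminus S$ contains a path from a level below $b+r$ to a level above $m-b-r$, and its ends have neighbors in the two parts of the base that lie in $T$. We thus get an induced path in $Z\setminus S$ that begins and ends along the base and bypasses $V(H)\setminus T$. In case~(a) of Theorem~\ref{thm:list}, $s$ has no neighbor in $Z$, so the base chain can follow this path. In case~(b), its consecutive edges form a chain. This chain ends with the same orientation as the base chain, since $Z$ contains no inverting chain. In both cases $\Gamma-S$ has an inverting chain, a contradiction.

Hence $S'=(S\setminus C)\cup X$ is no heavier than $S$. Suppose that $\Gamma-S'$ contains an obstruction $F$. If $F$ has a gap in each of $[d,b)$ and $(m-b,m-d]$, then its part between the gaps is a module. This part is not all of $F$, since $Z$ induces a permutation graph, so it has at most one vertex. Replacing that vertex by $p_{b+1}\in T$ gives an obstruction in $\Gamma-S$, which is impossible.

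By symmetry, then, $F$ has no gap in $[d,b)$. It has many pairwise nonadjacent vertices there, so its own base is a path in $D$. Let $P$ be $F$ if $F$ is a cycle, and the path of Theorem~\ref{thm:list} otherwise. No vertex of $P$ is full, as it would have many neighbors on $P$. The centers of $F$, if any, have neighbors on distant levels and are therefore full. Thus the ends of $P$, which each miss a center, are outside $Z$. Start at a vertex of $P$ slightly below level $b$ and follow $P$ in both directions. Both branches leave $Z$, and as $X$ is a cut, both leave at the low end. A vertex halfway along one branch has no neighbor on the other, contradicting Lemma~\ref{lem:uniform}(iii). So $S'$ is an optimal solution containing $X$.
\end{proof}

\section{Rooted circular-arc graphs}\label{sec:rooted}

We next consider arc representations in which the arcs through one point are specified.

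\begin{definition}
A \emph{rooted graph} is a graph $G$ with a root $v$ and a clique $K_0\ni v$ such that $N(v)\setminus K_0$ is a clique. The vertices of the clique $K=K_0\cup\{u\mid N[v]\subseteq N[u]\}$ are \emph{flipped}, and the others are \emph{plain}. A \emph{model} of $W\subseteq V(G)$ is an interval representation of the plain vertices of $W$ such that, for every flipped $x\in W$, the convex hull of the intervals of its non-neighbors contains no other interval. We call $G$ \emph{representable} if $V(G)$ has a model.
\end{definition}

Close the line with a point at infinity, and give each flipped vertex the complement of a small neighborhood of its hull. This shows that models correspond to arc representations in which exactly the flipped arcs pass through a given point.

Subgraphs of a rooted graph always retain the root. A plain vertex $u$ may become flipped in a subgraph, in which case adding the arc of $v$ to that of $u$ changes no adjacency. Hence a model of a set $W\ni v$ restricts to a model of the rooted graph $G[W]$, and representability is hereditary. A plain vertex stays plain as long as it has a flipped non-neighbor.

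We now associate an order with $G$. Its \emph{elements} are $u$ and $u^-$ for each plain vertex $u$, and $x^+$ for each flipped vertex $x$ that has a non-neighbor. Let $\dn x$ be the set of non-neighbors of $x$, and let $\up w$ be the set of plain vertices in $N[w]$. For plain $u,w$, flipped $x$, and any element $e$, define
\begin{align*}
u\le w&\iff N[u]\subseteq N[w], & w^-\le x^+&\iff \up w\cap\dn x\ne\emptyset,\\
u\le x^+&\iff u\in\dn x, & x^+\le e&\iff u\le e\text{ for all }u\in\dn x,\\
w^-\le u&\iff u\in\up w, & e\le w^-&\iff e\le u\text{ for all }u\in\up w.
\end{align*}
Pairs of the forms $(u,x^+)$ and $(w^-,u)$ are \emph{basic}; they record the adjacencies of $G$. A \emph{placement} maps a set of elements to the plane so that, for each basic pair $(e,f)$, we have $e\le f$ exactly when the same holds for the two points. It is \emph{exact} if this is true for all pairs.

If two plain vertices are incomparable, then in no model does one of their intervals contain the other. So one of them is to the \emph{left} of the other, in that both its endpoints are smaller. The first step of the next proof is the usual normalization of an arc representation~\cite{mcconnell}.

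\begin{lemma}\label{lem:placement}
Every model of $V(G)$ gives an exact placement of all elements. Every placement of the elements of a vertex set $W$ gives a model of $W$. In both cases, of two plain vertices with incomparable closed neighborhoods in the represented graph, the left one has the smaller second coordinate.
\end{lemma}
\begin{proof}
Given a model, enlarge the interval of each $w$ to the union of the intervals of all $u\le w$. This is an interval, as each of them meets that of $w$. No edge is created: if $u\le w$ and $u'\le w'$ are adjacent or equal, then so are $w$ and $w'$. The hulls do not change, since each $\dn x$ is closed downward. If the intervals grow continuously, we thus have a model at all times, so incomparable vertices keep their order. At the end, $u\le w$ is equivalent to containment of intervals.

Map a plain vertex with interval $[\ell,\rho]$ to $(-\ell,\rho)$. Map $x^+$ to the coordinatewise maximum over $\dn x$, and $w^-$ to the coordinatewise minimum over $\up w$. Pairs $(u,x^+)$ are correct by the hull condition. If the point of $w^-$ is below that of $u$, then the intervals of $u$ and $w$ meet. If it is below that of $x^+$, then the interval of $w$ meets the hull of $\dn x$, so it meets the interval of a member of $\dn x$ or lies inside the hull. In both cases $\up w\cap\dn x\neq\emptyset$. The converses and the remaining pairs follow from the definitions.

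Conversely, take a placement with coordinates $(\alpha,\beta)$. If plain vertices $u,w$ are nonadjacent, then $u^-\le u$ and $w^-\le w$, while $u^-\not\le w$ and $w^-\not\le u$. The two failures cannot occur in the same coordinate. Hence the conditions $\beta(u)<\beta(w^-)$ and $\alpha(w)<\alpha(u^-)$ are equivalent; write $u\prec w$ when they hold. Two plain vertices are related by $\prec$ exactly when they are nonadjacent. Sort the right endpoints by increasing $\beta$ and the left endpoints by decreasing $\alpha$, keeping ties. The relation $\prec$ is monotone in both lists. We can therefore merge them so that the right endpoint of $u$ precedes the left endpoint of $w$ exactly when $u\prec w$. This is an interval representation. If the interval of $u$ lies in the hull for $x$, then the point of $u$ is below that of $x^+$, so $u\in\dn x$.
\end{proof}

\begin{proposition}\label{prop:witness}
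For every set $E$ of elements, we can find $O(|E|^2)$ vertices, its \emph{witnesses}, such that in every subgraph containing them, the members of $E$ are elements and are ordered as in $G$.
\end{proposition}
\begin{proof}
Keep the root, the vertices underlying $E$, and a non-neighbor of $x$ for each $x^+\in E$. Each relation $e\le f$ is a universal or an existential statement about at most three more vertices. Keep a counterexample to each false universal statement and an example for each true existential one. For each plain vertex kept so far, also keep a non-neighbor in $N[v]$. The other relations are unchanged, because a subgraph has no new plain vertices.
\end{proof}

Call $G$ \emph{reduced} if all its subgraphs on at most $\kappa'$ vertices are representable, where $\kappa'$ is a sufficiently large multiple of $\kappa^2$. Then any $\kappa$ elements have an exact placement. In particular, $\le$ is a preorder, and its comparability graph $\Gamma$ is reduced. (Equivalent elements are adjacent twins of $\Gamma$.) By Lemma~\ref{lem:placement}, $G$ is representable if and only if $\Gamma$ is a permutation graph.

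For the rest of this section, $G$ is reduced and not representable, and we apply Section~\ref{sec:strips} to $\Gamma$. As $\Gamma$ is a comparability graph, the inverting chain of $H$ lies in $\Gamma$. If $D=\Gamma$, then inner elements more than $r$ levels apart are incomparable. If $D=\overline\Gamma$, we number the base so that it increases; by Lemma~\ref{lem:uniform}, such elements are then strictly ordered by level. A vertex of $G$ inherits the level and depth of its element $u$ or $x^+$, if that element is short. Other vertices have depth zero.

\begin{lemma}\label{lem:types}
\leavevmode
\begin{enumerate}[i)]
\item An element that is related differently (below, above, or incomparable) to two inner elements is short, and its level is between theirs, up to an error of $r$.
\item There is a plain vertex near every inner element. For an element $x^+$, there is one in $\dn x$.
\item One of the following holds.
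\begin{description}
\item[Type I.] $D=\Gamma$, and $u$ and $u^-$ are within $r$ levels whenever one of them is inner. No inner plain vertex is adjacent to the root.
\item[Type II.] $D=\Gamma$, no $u^-$ is inner, and the inner plain vertices form a clique.
\item[Type III.] $D=\overline\Gamma$, no $u^-$ is inner, and the inner plain vertices form a clique.
\end{description}
\item A vertex that distinguishes two inner vertices of $G$, both plain or both flipped, has a level between theirs, up to an error of $2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $e,f$ be inner with $\lambda(e)\le\lambda(f)$, and suppose that $y$ has no level in the stated range. Let $D=\Gamma$. If $y$ is not full, it is incomparable to both. If it is full, it is comparable to both. It cannot lie between them, for then an inner base element far from both would be comparable to one of them. Now let $D=\overline\Gamma$. If $y$ is full, it is incomparable to both. Otherwise it is below or above all of $p_{\lambda(e)-2},\ldots,p_{\lambda(f)+20}$, and Lemma~\ref{lem:uniform}(i) applies.

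ii) If $x^+$ has level $i$, then $x^+\not\le p_{i-3r}$. So some $u\in\dn x$ has $u\not\le p_{i-3r}$, and $u$ is near $x^+$ by (i). The argument for $w^-$ is dual, using $p_{i+3r}$.

iii) If no $u^-$ is inner, then for an inner plain vertex $u$, the element $u^-$ is below all inner elements by (i). This gives type II or III. Suppose that some $w^-$ is inner. If $D=\overline\Gamma$, then a plain vertex $u$ on a sufficiently lower level satisfies $u<w^-\le w$. Thus $u\in N[w]$ and $w^-\le u$, a contradiction. So $D=\Gamma$.

Take any inner plain vertex $u$ far from $w^-$. Then $w^-\not\le u$, so $u^-\not\le w$ and $u\not\le w$. As $w$ is above $w^-$ but not above $u$, it is not full, and so it is within $r$ levels of $w^-$. As $u^-$ is below $u$ but not below $w$, it is likewise within $r$ levels of $u$. Repeating the argument with such a $u$ in place of $w$ covers the plain vertices near $w$.

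Finally, the plain neighbors of $v$ form a clique, while inner plain vertices on distant levels are nonadjacent. So $v^+$ exists and is above inner elements on distant levels. It is therefore full, and above all inner elements.

iv) Apply (i) to the element of the distinguishing vertex that forms basic pairs with the two. If this element is some $w^-$, use (iii) as well.
\end{proof}

We define a directed graph of \emph{links} on the inner vertices of $G$. Let $u$ be plain and $x$ flipped.
\begin{itemize}
\item In types I and II, $u$ and $x$ are linked in both directions if they are nonadjacent. In type I, adjacent plain vertices are also linked in both directions.
\item In type III, there is a link $u\to x$ if they are adjacent, and a link $x\to u$ if they are not.
\end{itemize}
A link raises the level by at most $2r$. In type III, there is a link from each vertex to every vertex of the other kind that is more than $r$ levels lower. A \emph{shortcut} of a directed path is a link from one of its vertices to a later vertex other than the next.

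\begin{lemma}\label{lem:links}
\leavevmode
\begin{enumerate}[i)]
\item We can find a directed path $Q_0$ without shortcuts from level $O(1)$ to level $m-O(1)$, along which any $t$ steps raise the level by $\Omega(t)-O(1)$.
\item There is a constant $r'$ such that, if two directed paths both go from below a level $i$ to above $i+r'$, then there is a link from the first path to the second.
\end{enumerate}
\end{lemma}
\begin{proof}
i) We join the vertices underlying consecutive inner base elements by directed walks of bounded length through near vertices. We then concatenate these walks and repeatedly jump from the current vertex to its last out-neighbor on the walk.

In types I and II, denote the two elements by $e\le f$. If $e=x^+$, step to a near vertex of $\dn x$, which is also below $f$. We may thus assume that $e$ is $u$ or $u^-$. In type I we have $u^-\le f$. If $f=y^+$, then a vertex of $\up u\cap\dn y$ leads from $u$ to $y$, and it is near because it lies between $u^-$ and $y^+$. Otherwise, $u$ is equal or adjacent to the vertex underlying $f$. In type II we have $e=u$, and there is a direct link unless $f$ is a plain vertex $w$. In that case take a plain $w'$ near $w$ but more than $r$ levels away, and $y\in N[w']\setminus N[w]$. By Lemma~\ref{lem:types}, $y$ is flipped and near $w$. It is linked to both $w$ and $u$.

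In type III, let $e=p_i$ and $f=p_{i+1}$, so $e\not\le f$. If $e=x^+$, step to a vertex $u\in\dn x$ with $u\not\le f$; otherwise put $u=e$. If $f=y^+$, then $u\to y$. If $f$ is a plain vertex $w$, then any $y\in N[u]\setminus N[w]$ is flipped, and $u\to y\to w$. All these vertices are near $e$ by Lemma~\ref{lem:types}.

ii) In type III, a high plain vertex of the first path has a link to a low flipped vertex of the second. In types I and II, take the model given by an exact placement of the inner elements; in type II, put the elements $u^-$ below all others. By Lemma~\ref{lem:uniform}(i), we may assume that plain vertices on distant levels are ordered from left to right by level. Let $u$ be a plain vertex of the second path near level $i+r'/2$, and suppose that there is no link between the paths.

In type I, the intervals of the first path are disjoint from that of $u$. Consecutive ones meet, or lie in a hull that does not contain the interval of $u$. So they all lie on one side of $u$, a contradiction. In type II, let $x$ follow $u$ on the second path. Every interval of the first path sticks out of the hull for $x$, the first on the left and the last on the right. Some two consecutive ones therefore stick out on opposite sides. The hull for the flipped vertex between them contains the interval of $u$, which gives a link.
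\end{proof}

In types II and III we trim $Q_0$ so that its ends are flipped. Consider in type III a directed path $x_0u_1x_1u_2\cdots$ without shortcuts. Of its plain vertices, $\dn x_i$ contains exactly $u_1,\ldots,u_{i-1}$ and $u_{i+1}$. Hence $u_i$ and $u_{i+1}$ are incomparable, and
\begin{equation}\label{eq:ladder}
(u_i,u_{i-1}),\ (u_i,x_i^+),\ (u_i,u_{i+1})
\end{equation}
is a chain, in the order of every subgraph that contains the path.

Let $u_1,u_2,\ldots$ be the plain vertices of $Q_0$. The \emph{marked pairs} are the pairs $\{u_i,u_{i+g}\}$. Here $g=1$ in type III, and otherwise $g$ is a constant for which the two levels always differ by more than $r$. Marked pairs are incomparable. We order them cyclically, the last being followed by the first.

\begin{lemma}\label{lem:ties}
Every marked pair is joined to a non-edge of $\Gamma$ between base elements by a bounded chain of near elements. For two cyclically consecutive marked pairs, there is a bounded subgraph of $G$ in which both are pairs of incomparable plain vertices, and in whose models the order of either pair determines the order of the other.
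\end{lemma}
\begin{proof}
There is a bounded set $E$ of near elements within which the class of the marked pair involves two elements $e,f$ more than $r$ levels apart. In type III this follows from \eqref{eq:ladder} and Lemma~\ref{lem:links}(i); otherwise take the pair itself. Add a bounded subpath $B$ of the base that extends $r$ levels beyond $E$ on both sides. In $\Gamma[E\cup B]$, a module containing $e$ and $f$ contains $p_{\lambda(e)}$ and $p_{\lambda(f)}$. A module with two vertices of $B$ contains $B$, and then $E$. By Theorem~\ref{thm:forcing}(ii), the marked pair and all non-edges in $B$ are in one class, up to reversal.

Consecutive marked pairs can use the same $B$. For the last and first pairs, the two subpaths lie in a bounded prime subgraph of $H$, by Proposition~\ref{prop:shape}(i). Thus cyclically consecutive pairs are joined by a bounded chain. Take the witnesses of its elements and apply Lemma~\ref{lem:placement}.
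\end{proof}

For a sufficiently large constant $h$, a \emph{traversal} is a directed path without shortcuts that has the same first $h$ and last $h$ vertices as $Q_0$.

\begin{lemma}\label{lem:certificate}
We can find a bounded set $T_0$ such that $G[T_0\cup V(Q)]$ is not representable for any traversal $Q$.
\end{lemma}
\begin{proof}
In type III, Lemma~\ref{lem:ties} joins the first and last marked pairs to the base chain. Together with the chains \eqref{eq:ladder} along $Q$, this bypasses all but a bounded part of the base chain. The bypass ends with the same orientation as the part it replaces, because $Z_{d_0}$ contains no inverting chain. With the closing chain we get an inverting chain. Its part outside \eqref{eq:ladder} is bounded and independent of $Q$, and we let $T_0$ be the witnesses of that part.

In types I and II, the element $s$ of Theorem~\ref{thm:list} is incomparable to all of $Z_{50}$. We first find a plain vertex $t$, equal or comparable to $s$, that is incomparable to all inner elements. If $s=x^+$, take an inner element $e$ and a vertex $t\in\dn x$ with $t\not\le e$. Since $t\le s$, we have $t\notin Z_{50}$ and $e\not\le t$, so Lemma~\ref{lem:types}(i) applies. The case $s=w^-$ is dual.

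Let $u$ and $u'$ be the first and last plain vertices of $Q_0$. The ends of the base and the closing chain give a bounded chain from $(t,u')$ to $(u,t)$. Put its witnesses in $T_0$. It remains to show that, in any model, $t$ is on the same side of all plain vertices of $Q$. Note that these stay plain: each misses the root in type I, and a flipped vertex of $Q$ in type II. Also, $t\notin\dn x$ for every inner flipped $x$.

In type I, $t$ is nonadjacent to every inner plain vertex $w$, because $w^-\not\le t$. In type II, add to $T_0$ a vertex $y\in N[u]\setminus N[t]$. If $y$ is plain, then $y^-$ is not inner; if it is flipped, then $y^+$ is above $t$ and so is not inner. Hence $y$ is adjacent to all inner plain vertices. In both types, then, $t$ remains incomparable to each plain vertex of $Q$. Two consecutive ones either lie in a hull that does not contain the interval of $t$, or are adjacent to each other and not to $t$. In both cases $t$ cannot lie between them.
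\end{proof}

\section{Deletions to rooted circular-arc graphs}

We keep the notation of Section~\ref{sec:rooted}. For a large constant $b$, let $C$ be the set of vertices of depth at least $b$. A \emph{cut} is a set $X\subseteq C\setminus\{v\}$ that meets every directed path from a level below $b$ to a level above $m-b$. Its \emph{low side} consists of the inner vertices reachable from levels below $b$ by directed paths avoiding $X$. Its \emph{high side} consists of the other inner vertices outside $X$. There is no link from the low side to the high side.

The next lemma is the main step. It says that once the strip is cut, no minimal non-representable subgraph uses much of it.

\begin{lemma}\label{lem:few}
There are constants $a$ and $h'$ such that, for every $b>a$ and every cut $X$, each minimal non-representable subgraph $F$ of $G-X$ has at most $h'$ vertices of depth at least $a$.
\end{lemma}
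\begin{proof}
The rooted graph $F$ is reduced, so Section~\ref{sec:rooted} applies to it too. It has its own type, its own path $Q=q_1q_2\cdots$ given by Lemma~\ref{lem:links}(i), and its own marked pairs. By Lemma~\ref{lem:certificate} and minimality, all but $O(1)$ vertices of $F$ lie on $Q$. In this proof, marked pairs are those of $F$, while elements, levels, and depths are those of $G$. The depth of a pair is the smaller depth of its two vertices. Recall that vertices plain in $F$ are plain in $G$.

\medskip\noindent\emph{Claim 1. Let $\pi$ be an inner marked pair, and $\pi'$ a cyclic neighbor of it. Then $\pi'$ lies within $O(1)$ levels of the range spanned by $\pi$. If $\pi$ lies on one side of $X$, then $\pi'$ lies on that side.}

Let $W$ be the vertex set of the bounded subgraph of $F$ given by Lemma~\ref{lem:ties}. Its elements avoid $4r$ consecutive levels within distance $O(1)$ on each side of $\pi$. Let $M$ be the set of its elements between these gaps. By Lemma~\ref{lem:types}(i), each other element of $W$ is related in the same way to all of $M$. We can therefore take an exact placement, in general position, with $M$ represented by one point, and substitute a tiny placement of $M$ for that point. Swapping the two coordinates inside the tiny copy gives a second placement. The resulting models order $\pi$ differently, so they order $\pi'$ differently. This is possible only if $\pi'\subseteq M$.

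For the second statement, split $M$ according to the sides of the underlying vertices. Place the two parts in separate tiny boxes, incomparable in types I and II, and with the low part below the high part in type III. All basic pairs are correct, because there is no link from the low side to the high side. Now swap the coordinates only in the box containing $\pi$.

\medskip\noindent\emph{Claim 2. Some marked pair has bounded depth.}

Otherwise all plain vertices of $Q$ are inner. Each internal flipped vertex of $Q$ distinguishes two of them, so it is inner too, by Lemma~\ref{lem:types}(iv). Thus all but $O(1)$ vertices of $F$ lie between two gaps inside $Z_{d_0}$. The elements of $V(F)$ between the gaps have an exact placement. The remaining elements are bounded in number up to equivalence: in types II and III, all inner plain vertices $u$ have the same set $\up u$. Substitution as in Claim~1 gives a placement of all elements of $V(F)$. So $F$ is representable, a contradiction.

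\medskip\noindent\emph{Claim 3. There is a constant $h'$, independent of $a$, such that if $F$ has more than $h'$ vertices of depth at least $a$, then some marked pair has depth at least $a-O(1)$.}

Color each vertex of $Q$ by whether it is plain in $F$ and whether it is plain in $G$. If $j<i$ and $q_j,q_i$ have the same color, then $q_{i+1}$ distinguishes them, because $Q$ has no shortcut in $F$. Choose a constant $\ell$ such that any $\ell$ consecutive vertices of $Q$ contain a marked pair. For large $h'$, there are indices $j_0<\cdots<j_\ell$ of vertices of depth at least $a$ such that all sequences $q_{j_k},\ldots,q_{j_k+\ell}$ have the same colors. The vertex $q_{j_k+t+1}$ distinguishes $q_{j_k+t}$ from $q_{j_{k-1}+t}$. By Lemma~\ref{lem:types}(iv) and induction on $t$, the depth of $q_{j_k+t}$ is at least $a-2rt$ whenever $t\le k$. Taking $k=\ell$ proves the claim.

\medskip
Suppose now that the lemma fails. Fix a constant $d'$ that exceeds the bound of Claim~2 and is well inside the inner range, and take $a$ much larger than $d'$. Start at the pair $\pi$ of Claim~3, and walk along the cyclic order in each direction until the depth first drops below $d'$. By Claim~1, it drops by $O(1)$ in each step. Only one step of the cyclic order does not follow $Q$. Hence $Q$ has a long subpath $Q^*$ whose plain vertices are inner and occupy many mutually distant levels. Its flipped vertices are inner by Lemma~\ref{lem:types}(iv).

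We show that $F$ and $G$ define the same links on any such inner subpath. Suppose that an internal vertex $x$ of the subpath is flipped in $F$ and plain in $G$. Its successor is a plain non-neighbor, so $G$ has type I. But then $x$ misses the root and cannot be flipped in $F$. It remains to compare the types.
\begin{itemize}
\item The path $Q^*$ has two nonadjacent plain vertices exactly when $F$ has type I, and also exactly when $G$ has type I.
\item If $G$ has type III, then plain vertices on distant levels have nested neighborhoods. If $F$ has type II, then the plain vertices of $Q$ are pairwise incomparable. So these cannot both hold.
\item If $F$ has type III, then the last flipped vertex of $Q^*$ misses all its plain vertices but one. This is impossible if $G$ has type II, since they occupy distant levels.
\end{itemize}
Thus the types agree, and so do the links.

Each marked pair met on the two walks now consists of near vertices on the same side of $X$. In types I and II, its vertices are joined by a bounded inner subpath of $Q$. In type III, they lie on the directed cycle $u_i\to x_i\to u_{i+1}\to x_{i+1}\to u_i$ in $F$. By Claim~1, all these pairs lie on the side of $\pi$. Since $b>a$, both walks therefore end at the same end of the strip.

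The two walks cross a common range of $a-d'-O(1)$ levels. Choose a long subrange that is far from its ends, and from the level of the step between the last and first marked pairs, if that step is used. We obtain two disjoint, nonconsecutive subpaths of $Q$, one ascending and one descending through this subrange. In type III, the descending subpath has a shortcut. In types I and II, reverse it and apply Lemma~\ref{lem:links}(ii) to obtain a shortcut between the two subpaths. Both contradict the choice of $Q$.
\end{proof}

\begin{theorem}\label{thm:rooted}
There is a constant $\gamma$ such that deleting non-root vertices of minimum weight to make a rooted graph representable has a polynomial-time $\gamma$-approximation.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:necessary}. If $G$ is not reduced, the non-root vertices of a small non-representable subgraph form a necessary set. If it is reduced, we test representability through $\Gamma$. Assume that it is not representable, and choose $b$ much larger than $a+rh'$. Let $T$ consist of
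\begin{itemize}
\item the set $T_0$ of Lemma~\ref{lem:certificate};
\item an initial and a final segment of $Q_0$, each just reaching depth $b+r'+10r$; and
\item for all $i\in[a,b]$ and $j\in[m-b,m-a]$, one copy of each isomorphism type of subgraph on at most $h'$ vertices with levels in $[i,j]$.
\end{itemize}
In the last item the subgraphs need not contain the root, and isomorphisms must preserve membership in $\{v\}$, $K_0$, and $K$. The set $T$ is bounded and can be found in polynomial time. If a cut exists, compute a cut $X$ of minimum weight by a flow algorithm. It is nonempty because of $Q_0$. We show that $T\setminus\{v\}$, together with one vertex of $X$ if there is a cut, is necessary. Let $S$ be an optimal solution disjoint from $T$.

First, $S\cap C$ is a cut. Otherwise $C\setminus S$ contains a directed path from a level below $b+2r$ to a level above $m-b-2r$. By Lemma~\ref{lem:links}(ii), there is a link from the initial segment of $Q_0$ to an initial part of this path, and a link from a final part of it to the final segment. Take a shortest path between the ends of $Q_0$ within the union of these three paths. It is a traversal, since $Q_0$ has no shortcut and a link raises the level by at most $2r$. It avoids $S$, contradicting Lemma~\ref{lem:certificate}.

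Thus $X$ exists, and $S'=(S\setminus C)\cup X$ is no heavier than $S$. Suppose that $G-S'$ has a minimal non-representable subgraph $F$. By Lemma~\ref{lem:few}, there are $i\in[a,b]$ and $j\in[m-b,m-a]$ such that $F$ avoids the $3r$ levels just below $i$ and the $3r$ levels just above $j$. Replace its at most $h'$ vertices with levels in $[i,j]$ by their copy in $T$. By Lemma~\ref{lem:types}(iv), no other vertex of $F$ distinguishes a vertex from its replacement. The new rooted graph is therefore isomorphic to $F$, and it lies in $G-S$, a contradiction. Hence $S'$ is an optimal solution containing $X$.
\end{proof}

With an isolated root, representability means that the other vertices induce an interval graph. So Theorem~\ref{thm:rooted} also covers weighted interval vertex deletion.

\section{Circular-arc vertex deletion}

It remains to find a root and a clique $K_0$. We begin with co-bipartite graphs.

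\begin{theorem}[\cite{spinrad,stu}]\label{thm:cobip}
The complement of a bipartite graph $B$ is a circular-arc graph if and only if $V(B)$ can be mapped to the plane so that a vertex of the first side is adjacent in $B$ to a vertex of the second side exactly when its point is below the other. Such a graph $B$ has no induced cycle of length at least six.
\end{theorem}

The choice of sides does not matter: negating all points exchanges the sides, and components can be placed in mutually incomparable boxes.

\begin{corollary}\label{cor:cobip}
Weighted vertex deletion toward co-bipartite circular-arc graphs has a polynomial-time $2\gamma$-approximation.
\end{corollary}
\begin{proof}
Given $G$, take cliques $\{u_1\mid u\in V(G)\}$ and $\{u_2\mid u\in V(G)\}$, where each copy has the weight of the original. Let $u_1$ and $w_2$ be nonadjacent exactly when $uw\in E(\overline G)$. Add a universal root, and let $K_0$ consist of the root and the second clique. Call this rooted graph $\widehat G$. By Lemma~\ref{lem:placement} and Theorem~\ref{thm:cobip}, it is representable exactly when it is a circular-arc graph.

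Without the root, the complement of $\widehat G$ is the bipartite double cover of $\overline G$. A shortest odd cycle of $\overline G$ lifts to an induced cycle of length at least six. If $\overline G$ is bipartite, the cover consists of two copies of $\overline G$. Thus $\widehat G$ is representable exactly when $G$ is a co-bipartite circular-arc graph. The same holds for all subgraphs of $G$. Apply Theorem~\ref{thm:rooted} to $\widehat G$, and delete each vertex of $G$ that has a deleted copy.
\end{proof}

Let $v$ be a vertex, and let $z,y,y'$ be non-neighbors of $v$, not necessarily distinct. They define a \emph{prescription} on $N(v)$. A vertex is prescribed \emph{out} if it is adjacent to $z$ and not to $y$. It is prescribed \emph{in} if it is not prescribed out and is nonadjacent to $y'$.

\begin{lemma}\label{lem:anchors}
Let $G^*$ be a circular-arc graph that is not complete. There are vertices $v,z,y,y'$ as above, and a set $K^*\ni v$ consisting of the arcs through one point of a representation, such that $N(v)\setminus K^*$ is a clique and the following hold for every $u\in N(v)$ that has a non-neighbor in $N(v)$.
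\begin{enumerate}[i)]
\item If $u$ is prescribed, then it is prescribed in exactly when $u\in K^*$.
\item If $u$ has a non-neighbor outside $N[v]$, then it is prescribed.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a representation with distinct endpoints, and read arcs clockwise. Let $z$ be an inclusion-minimal arc contained in the arc of some non-universal vertex. Among the arcs disjoint from $z$, let $v$ be the first to end after $z$. Then $v$ is also inclusion-minimal. On the line obtained by removing the arc $v$, consider the arcs disjoint from $v$. Let $y$ be the first of them to end and $y'$ the last to start. Let $K^*$ consist of the arcs containing the end of $v$. Every other neighbor of $v$ contains the start of $v$, so these form a clique.

Let $u\in N(v)$ have a non-neighbor in $N(v)$. Then $u$ does not contain $v$. Nor do $u$ and $v$ cover the circle, for the non-neighbor would then lie inside $v$. So $u$ contains exactly one endpoint of $v$.

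If $u\notin K^*$, then $u$ ends inside $v$, and it meets $z$ by the choice of $v$. On the line it is a final segment. If it misses any arc disjoint from $v$, then it misses $y$ and is prescribed out. Otherwise it is not prescribed.

If $u\in K^*$, then it is an initial segment of the line. The arc $y$ ends no later than $z$, so by the minimality of $z$ it starts no later than $z$. Hence $u$ meets $y$ if it meets $z$, and it is not prescribed out. If it misses any arc disjoint from $v$, then it misses $y'$ and is prescribed in.
\end{proof}

\begin{figure}[ht]
\hrule\medskip
\begin{enumerate}[1.]
\item Record the solution given by Corollary~\ref{cor:cobip} for $G$.
\item For every vertex $v$ and all non-neighbors $z,y,y'$ of $v$:
\begin{enumerate}[(a)]
\item let $S_1$ be the solution given by Corollary~\ref{cor:cobip} for $G[N(v)]$;
\item find a lightest $S_2\subseteq N(v)$ such that $N(v)\setminus(S_1\cup S_2)$ splits into an ``in'' clique and an ``out'' clique that respect the prescription;
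\item let $K_0$ consist of $v$ and the ``in'' clique;
\item let $S_3$ be the solution given by Theorem~\ref{thm:rooted} for $G-S_1-S_2$, and record $S_1\cup S_2\cup S_3$.
\end{enumerate}
\item Return the lightest recorded set.
\end{enumerate}
\hrule
\caption{The approximation algorithm for circular-arc vertex deletion.}\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the algorithm of Figure~\ref{fig:alg}. Every recorded set is a solution. Step~2(b) is a minimum vertex cut computation. Fix a proper $2$-coloring, with colors ``in'' and ``out,'' of the bipartite graph $\overline G[N(v)\setminus S_1]$. We must separate the prescribed vertices that agree with this coloring from those that disagree, where prescribed vertices may be deleted too. Thus the algorithm runs in polynomial time.

Let $S$ be an optimal solution, of weight $\mathrm{opt}$. If $G-S$ is complete, then step~1 has cost at most $2\gamma\cdot\mathrm{opt}$. Otherwise, consider the iteration given by Lemma~\ref{lem:anchors} for $G-S$. The set $S\cap N(v)$ is feasible in step~2(a). It is also feasible in step~2(b): split according to $K^*$, and put each vertex with no non-neighbor in $N(v)\setminus S$ wherever its prescription requires. Hence $S_1$ and $S_2$ weigh at most $2\gamma\cdot\mathrm{opt}$ and $\mathrm{opt}$, respectively.

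We claim that $F=G-S-S_1-S_2$ is representable with the clique $K_0$. It is representable with $K^*$ in place of $K_0$. Consider the components of $\overline F[N_F(v)]$. A single-vertex component is flipped under both choices. On a larger component $B$, the two choices agree or are opposite, and they agree if $B$ has a prescribed vertex. If they are opposite, then by Lemma~\ref{lem:anchors}(ii), every vertex of $B$ is adjacent to all vertices of $F$ outside $B$.

We can exchange the sides of such a component in a placement. Take nonadjacent $u,x\in V(B)$ with $u$ plain. Negate the points of the plain vertices and the $+$-elements of $B$, exchanging their roles, and put a tiny copy of the result just above the old point of $u$. Put the new $-$-elements below everything. Basic pairs within $B$ are then correct. For vertices outside $B$, the old point of $u$ is above every $w^-$ and below no $w^+$. It is also above no plain vertex $w$ outside $B$, since $u\le x^+$ and $w\not\le x^+$. The same holds for the tiny copy, so we again have a placement. Treating these components one at a time proves the claim.

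Therefore $S_3$ weighs at most $\gamma\cdot\mathrm{opt}$, and the approximation ratio is at most $3\gamma+1$.
\end{proof}

\end{document}
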